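\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\begin{document}

\title{Commutation relations of quasi-St\"{a}ckel Hamiltonians and their Frobenius integrable deformations. A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short proof of the theorem of B\l aszak, Marciniak and Doma\'nski on the Poisson brackets of quasi-St\"{a}ckel Hamiltonians with separable potentials, on which their construction of Painlev\'{e}-type systems rests. First, we compute the bracket of two quasi-separation relations. Then we read off all cases of the theorem, together with the underlying geodesic Lie algebra, by expanding one divided difference. No induction is needed. Further, the same identity gives the magnetic version of the theorem. Finally, we write the Frobenius integrable deformations in closed form and recover the equivalence of the ordinary and magnetic systems.
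\end{abstract}

\section{Introduction}

Two families of Hamiltonian systems, both quadratic in momenta, have long been studied side by side. A system of St\"{a}ckel-type is autonomous: its $n$ Hamiltonians come from separation relations and Poisson-commute \cite{Book}. A system of Painlev\'{e}-type is non-autonomous: it has an isomonodromic representation, and its Hamiltonians depend on times $t=(t_1,\dots,t_n)$ and obey the Frobenius condition
\begin{equation}
\frac{\partial H_r}{\partial t_s}-\frac{\partial H_s}{\partial t_r}+\{H_r,H_s\}=f_{rs}(t),\qquad r,s=1,\dots,n. \label{fc}
\end{equation}

B\l aszak, Marciniak and Doma\'nski \cite{I} pass from the first family to the second. They start from the quasi-St\"{a}ckel Hamiltonians of \cite{mb}, add separable potentials, and deform the result by the method of \cite{bms}. The construction rests on their Theorem~1, which gives the Poisson brackets of the Hamiltonians with potentials. Lax representations and quantization followed in \cite{II,III}.

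The only proof of this theorem known to us is the one in \cite{I}. It treats one of three cases by two inductions in Vi\`{e}te coordinates, leaving the initial steps and the other two cases to the reader. It also takes the brackets of the geodesic Hamiltonians from \cite{mb}, where they are attributed to direct calculations that are not displayed.

We avoid solving for the Hamiltonians and compute the bracket of two of their \emph{defining relations} instead. This involves at most three indices at a time, whatever $n$ is. One formula then contains the geodesic algebra and all cases of the theorem. It also shows that the printed statement needs a convention for out-of-range indices and a correction in one boundary case (Example~\ref{ex}). The complete proof is Appendix~A, and it uses no result of \cite{I,mb,bms}.

Several of the ideas are borrowed. Taking brackets of separation relations with the Hamiltonians held constant is the classical way of proving involutivity (see \cite{Book}). Lemma~\ref{two} is a Poisson analogue, with potentials, of Dub\'{e}dat's commutation relation for null vector operators \cite{D}; classical null vector Hamiltonians are studied in \cite{ABKM,Z}. For $m=0$ the relations (\ref{sep}) below also occur as conditions at apparent singularities \cite{MA}. Section~\ref{sF} uses ordered products of exponentials, as in \cite{WN}, and an action of the Witt algebra on polar parts that is familiar from irregular conformal blocks \cite{GT}.

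Section~\ref{sS} introduces the systems and the basic identity. Section~\ref{sP} contains the main theorem. The remaining sections show that the other theorems of \cite{I} follow quickly: Section~\ref{sM} treats magnetic potentials, Section~\ref{sF} the deformations, and Section~\ref{sC} the canonical transformations. Their proofs are in Appendix~B.

\section{Quasi-St\"{a}ckel systems}\label{sS}

Fix $n\geq2$ and $m\in\{0,\dots,n+1\}$. We use Darboux coordinates with $\{\lambda_i,\mu_j\}=\delta_{ij}$, which is the sign used in the calculations of \cite{I}. The $\lambda_i$ are distinct and nonzero. Put
\[
a=\begin{cases}0,&m=0,\\ 1,&1\leq m\leq n,\\ 2,&m=n+1,\end{cases}
\qquad \ell=m-a\in\{0,\dots,n-1\},\qquad \varphi(x)=x^a,
\]
and
\[
\nu_i=\varphi(\lambda_i)\mu_i,\qquad \nu_{ik}=\frac{\nu_i-\nu_k}{\lambda_i-\lambda_k},\qquad \omega_i=-\sum_{k\neq i}\nu_{ik}.
\]
Given Laurent polynomials $\sigma=\sum c_\alpha x^\alpha$ and $d=\sum d_\gamma x^\gamma$, the quasi-St\"{a}ckel Hamiltonians $h_1,\dots,h_n$ are defined by the quasi-separation relations
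\begin{equation}
\sigma(\lambda_i)+d(\lambda_i)\mu_i+\sum_{r=1}^nh_r\lambda_i^{n-r}
=\tfrac12\lambda_i^m\mu_i^2+\lambda_i^\ell\omega_i+\ell\lambda_i^{m-1}\mu_i,\qquad i=1,\dots,n. \label{sep}
\end{equation}
The last two terms are the quasi-St\"{a}ckel term of \cite{I}, with its three cases written as one.

The geodesic Hamiltonians $\mathcal E_r$ correspond to $\sigma=d=0$. The basic ordinary and magnetic potentials are defined by
\begin{equation}
\lambda_i^\alpha=-\sum_{r=1}^nV_r^{(\alpha)}\lambda_i^{n-r},\qquad
\lambda_i^\gamma\mu_i=-\sum_{r=1}^nM_r^{(\gamma)}\lambda_i^{n-r}. \label{pot}
\end{equation}
Thus $h_r=\mathcal E_r+V_r[\sigma]+M_r[d]$, where $V_r[\sigma]=\sum c_\alpha V_r^{(\alpha)}$ and $M_r[d]=\sum d_\gamma M_r^{(\gamma)}$. We call an exponent $\alpha$ \emph{trivial} if $0\leq\alpha\leq n-1$. In that case
\begin{equation}
V_r^{(\alpha)}=-\delta_{r,n-\alpha}. \label{triv}
\end{equation}

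The indices split into two blocks,
\[
I_+=\{1,\dots,n-\ell\},\qquad I_-=\{n-\ell+1,\dots,n\},
\]
denoted by $\{1\}\cup I_1^m$ and $I_2^m$ in \cite{I}. We write $\varepsilon_r=\pm1$ for $r\in I_\pm$, and
\[
\varepsilon_{rs}=\tfrac12(\varepsilon_r+\varepsilon_s),\qquad \chi_r=r+m-n-2,\qquad r*s=r+s+m-n-2.
\]
We set $h_j=\mathcal E_j=0$ for $j\notin\{1,\dots,n\}$. Divided differences are denoted by $f[x,y]=(f(x)-f(y))/(x-y)$.

\begin{lemma}\label{two}
For Laurent polynomials $b$ and $g$ let
\[
\Phi_i=T_i+\omega_i,\qquad T_i=\frac{\frac12\nu_i^2-b(\lambda_i)\nu_i-g(\lambda_i)}{\varphi(\lambda_i)}.
\]
Then, for $i\neq j$, $x=\lambda_i$ and $y=\lambda_j$,
\begin{equation}
\{\Phi_i,\Phi_j\}=\frac{P}{(x-y)^2}(\Phi_j-\Phi_i)+(\partial_x-\partial_y)g[x,y]+(\nu_i\partial_x-\nu_j\partial_y)b[x,y], \label{key}
\end{equation}
where $P=2$, $x+y$, $2xy$ for $a=0,1,2$, respectively.
\end{lemma}

\section{Commutation relations for quasi-St\"{a}ckel systems with potentials}\label{sP}

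For integers $u,v$ let $\theta_u=1$ if $u\geq\ell$ and $\theta_u=-1$ if $u<\ell$, and let $\theta_{u,v}=\frac12(\theta_u+\theta_v)$. Note that $\theta_{n-r}=\varepsilon_r$. Consider the finite sums
\begin{equation}
B_{rs}^{(\alpha)}=\sum_{u+v=\alpha+m-2}\theta_{u,v}\,(u-v)\,V_r^{(u)}V_s^{(v)}. \label{B}
\end{equation}

\begin{lemma}\label{gen}
For $d=0$ and any Laurent polynomial $\sigma$,
\begin{equation}
\{h_r,h_s\}=\varepsilon_{rs}(s-r)h_{r*s}+\sum_\alpha c_\alpha B_{rs}^{(\alpha)}. \label{master}
\end{equation}
\end{lemma}

For $\sigma=0$ this says that $\{\mathcal E_r,\mathcal E_s\}=\varepsilon_{rs}(s-r)\mathcal E_{r*s}$, which is the Lie algebra $\mathfrak g$ of \cite{mb}.

To state the main theorem, let $h_r^{(\alpha)}=\mathcal E_r+V_r^{(\alpha)}$ and
\[
C_{rs}=(\alpha+2r+m-2n-2)\,V_s^{(\alpha+r+m-n-2)}.
\]
For $j\notin\{1,\dots,n\}$ we read $h_j^{(\alpha)}$ as $-\delta_{j,n-\alpha}$, extending (\ref{triv}). In the single case $m=0$, $\alpha=n$, $r=1$ we replace $C_{rs}$ by $0$.

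\begin{theorem}[{\cite[Theorem 1]{I}}]\label{main}
The bracket $\{h_r^{(\alpha)},h_s^{(\alpha)}\}$ is given by the following table.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{ll|c|c}
&&n\leq\alpha\leq2n-m+2&-m\leq\alpha\leq-1\\ \hline
\mathrm{(i)}&r,s\in I_+&(s-r)h_{r*s}^{(\alpha)}+C_{rs}-C_{sr}&(s-r)h_{r*s}^{(\alpha)}\\
\mathrm{(ii)}&r,s\in I_-&(r-s)h_{r*s}^{(\alpha)}&(r-s)h_{r*s}^{(\alpha)}+C_{sr}-C_{rs}\\
\mathrm{(iii)}&r\in I_+,\ s\in I_-&C_{rs}&C_{sr}
\end{array}
\]
\end{theorem}

With $\alpha=n+k$ and $\alpha=-k$ these are the six formulas of \cite{I}. The two lemmas and the theorem are proved in Appendix~A. The two provisos before the theorem are not made in \cite{I}, but both are necessary.

\begin{example}\label{ex}
Let $n=\alpha=2$ and use the Vi\`{e}te coordinates $(q,p)$ of \cite{I}. For $m=1$,
\[
h_1^{(2)}=\tfrac12p_1^2-\tfrac12q_2p_2^2+q_1,\qquad h_2^{(2)}=-q_2p_1p_2-\tfrac12q_1q_2p_2^2+p_1+q_2.
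\]
Their bracket is $1$, while $C_{12}-C_{21}=2$. So $h_0^{(2)}$ must be read as $-1$. For $m=0$,
\[
h_1^{(2)}=p_1p_2+\tfrac12q_1p_2^2+q_1,\qquad h_2^{(2)}=\tfrac12p_1^2+q_1p_1p_2+\tfrac12(q_1^2-q_2)p_2^2+p_2+q_2.
\]
Their bracket is $0$, while the uncorrected formula gives $-2V_2^{(-1)}=-2q_1/q_2$.
\end{example}

\begin{remark}
The range of $\alpha$ is sharp, as asserted without proof in \cite{I}. Let $r\neq s$, and let $\alpha>2n-m+2$ or $\alpha<-m$. Then the bracket is not a constant linear combination of the $h_j^{(\alpha)}$ and basic potentials. By (\ref{master}) at $\mu=0$, it suffices to show that $B_{rs}^{(\alpha)}$ is not a combination of basic potentials.

Let $\Delta=\det(\lambda_i^{n-j})$. By (\ref{pot}), replacing column $j$ of this determinant by $(\lambda_i^u)$ gives $-\Delta V_j^{(u)}$. Replacing columns $r,s$ by $(\lambda_i^u),(\lambda_i^v)$ gives $\Delta(V_r^{(u)}V_s^{(v)}-V_r^{(v)}V_s^{(u)})$. So every monomial of $\Delta V_j^{(u)}$ has at most one nontrivial exponent. In $\Delta B_{rs}^{(\alpha)}$ the pair $\{u,v\}=\{n,\alpha+m-n-2\}$, respectively $\{-1,\alpha+m-1\}$, produces monomials with two nontrivial exponents, and no other pair can cancel them.
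\end{remark}

\section{Commutation relations for quasi-St\"{a}ckel systems with magnetic potentials}\label{sM}

From now on $d$ is a polynomial of degree at most $n+1$. On such polynomials define linear operators by
\[
\widetilde D_rx^\gamma=\kappa_{\gamma,r}\,x^{\gamma+\chi_r},\qquad \kappa_{\gamma,r}=\max\{0,\varepsilon_r(\gamma+r-n-1)\}.
\]

\begin{theorem}[{\cite[Theorem 2]{I}}]\label{mag}
Formula (\ref{master}) holds for $d\neq0$ if we add $M_s[\widetilde D_rd]-M_r[\widetilde D_sd]$ to its right hand side. In particular, for $\sigma=0$ and $d=x^\gamma$ with $0\leq\gamma\leq n+1$,
\[
\{h_r,h_s\}=\varepsilon_{rs}(s-r)h_{r*s}+\kappa_{\gamma,r}M_s^{(\gamma+\chi_r)}-\kappa_{\gamma,s}M_r^{(\gamma+\chi_s)}.
\]
\end{theorem}

The numbers $a_{\gamma,r}$ of \cite{I} are $\varepsilon_r\kappa_{\gamma,r}$. The sign conditions in case (iii) there should be read as conditions on $\gamma+r-n-1$ and $\gamma+s-n-1$.

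\section{Frobenius integrable deformations of quasi-St\"{a}ckel systems}\label{sF}

Let the exponents of $\sigma$ lie in $\{-m,\dots,2n-m+2\}$. On such Laurent polynomials put
\[
D_rx^\alpha=\varepsilon_r(\alpha+2r+m-2n-2)\,x^{\alpha+\chi_r}
\]
if $r\in I_+$ and $\alpha+\chi_r\geq n$, or if $r\in I_-$ and $\alpha+\chi_r<0$. Put $D_rx^\alpha=0$ otherwise. Since $\chi_r\leq0$ on $I_+$ and $\chi_r\geq0$ on $I_-$, Theorems~\ref{main} and~\ref{mag} combine into
\begin{equation}
\{h_r,h_s\}=\varepsilon_{rs}(s-r)h_{r*s}+V_s[D_r\sigma]-V_r[D_s\sigma]+M_s[\widetilde D_rd]-M_r[\widetilde D_sd]+\mathrm{const}, \label{both}
\end{equation}
where the constant depends linearly on $\sigma$.

Order the indices as $1\prec\dots\prec n-\ell\prec n\prec n-1\prec\dots\prec n-\ell+1$. For operators $X_1,\dots,X_n$ let
\[
\Gamma(X)=\prod_je^{t_jX_j},\qquad \Gamma_r(X)=\prod_{j\prec r}e^{t_jX_j},
\]
with the factors increasing from left to right in this order. Define $\zeta_{rj}(t)$ by
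\begin{equation}
\sum_j\zeta_{rj}\mathcal E_j=\Gamma_r(\operatorname{ad}\mathcal E)\,\mathcal E_r. \label{zeta}
\end{equation}
The operator $\operatorname{ad}\mathcal E_j$ annihilates the other block. Unless $j$ is the last index of its block, it moves the indices of that block strictly backwards. Hence the matrix $\zeta$ is polynomial, block diagonal and unitriangular.

\begin{theorem}\label{frob}
\begin{description}
\item[(i)] The functions (\ref{zeta}) satisfy (\ref{fc}) with $f_{rs}=0$. They form the only $\mathfrak g$-valued solution whose $r$-th member depends only on the $t_j$ with $j\prec r$ and equals $\mathcal E_r$ at $t=0$. Thus they are the deformation used in \cite{bms,I}.
\item[(ii)] Let $\sigma(t)=\Gamma(D)\sigma(0)$ and $d(t)=\Gamma(\widetilde D)d(0)$, with arbitrary initial values. Then $H_r=\sum_j\zeta_{rj}h_j$ satisfy (\ref{fc}). One achieves $f_{rs}=0$ by adding to $\sigma(t)$ a suitable time-dependent polynomial of degree less than $n$.
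\end{description}
\end{theorem}

\begin{example}
For $n=2$, $m=1$ and $\sigma(0)=-x^4$ we get $\sigma(t)=-x^4-3t_2x^3-(t_1+3t_2^2)x^2$. This is the polynomial potential of the non-autonomous H\'{e}non-Heiles system in \cite{I}.
\end{example}

\section{Canonical transformations between the ordinary and magnetic systems}\label{sC}

Let $d$ and a scalar $e$ depend on $t$. Let $Jx^\gamma=x^{\gamma-m+1}/(\gamma-m+1)$ for $\gamma\neq m-1$, and $Jx^{m-1}=\ln|x|$. The function $F=\sum_i\bigl(\lambda_i\bar\mu_i+(Jd)(\lambda_i)\bigr)$ generates the canonical transformation
\[
\mu_i=\bar\mu_i+\lambda_i^{-m}d(\lambda_i).
\]
With $Z_k=\sum_i\lambda_i^k$, and $d_\gamma=0$ for $\gamma\notin\{0,\dots,n+1\}$, put
\[
\mathcal Z_r=\varepsilon_r\sum_{k:\ \varepsilon_rk>0}d_{n+1-r+k}Z_k,\qquad
\tau(x)=d'(x)-n\sum_{\gamma>\ell}d_\gamma x^{\gamma-1}.
\]
Let $h_r^B(\lambda,\mu)$ be the Hamiltonians with data $(ex^n,d)$. Let $h_r^A(\lambda,\bar\mu)$ be those with data $(\frac12x^{-m}d^2+ex^n-\tau,\,0)$. Denote their deformations by $H_r^B$ and $H_r^A$, and the part of $\mathcal E_r$ linear in momenta by $W_r$.

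\begin{theorem}[{\cite[Theorems 3 and 4]{I}}]\label{can}
\begin{description}
\item[(i)] We have $h_r^B=h_r^A-\mathcal Z_r$ and
\[
W_r(\lambda,\mu)-W_r(\lambda,\bar\mu)=-\mathcal Z_r-d_{n+1}V_r^{(n)}+
\begin{cases}-(r-1)d_{n-r+1},&r\in I_+,\\ (n-r+1)d_{n-r+1},&r\in I_-.\end{cases}
\]
\item[(ii)] The relations $H_r^A=H_r^B+\partial F/\partial t_r$ hold if and only if
\begin{equation}
\frac{\partial d}{\partial t_r}=\sum_j\zeta_{rj}\widetilde D_jd,\qquad r=1,\dots,n. \label{pde}
\end{equation}
\item[(iii)] If the $\zeta_{rj}$ are regarded as unknown, the compatibility conditions of (\ref{pde}) determine them, under the normalization of Theorem~\ref{frob}(i).
\end{description}
\end{theorem}

In components, (\ref{pde}) is the four-case system of \cite{I}:
\[
\frac{\partial d_\gamma}{\partial t_r}=\max\{0,\varepsilon_r(\gamma-m+1)\}\sum_j\zeta_{rj}\,d_{n-m+2+\gamma-j}.
\]
Its solution is $d=\Gamma(\widetilde D)d(0)$. Take $e$ constant for $m\leq n$, and proportional to $\exp t_1$ for $m=n+1$. Then Theorem~\ref{frob} applies to $H_r^B$. So both systems satisfy (\ref{fc}), which is invariant under time-dependent canonical transformations.

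\appendix
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A}

\paragraph{Proof of Lemma~\ref{two}.}
We use $\lambda_k,\nu_k$ as coordinates, so that $\{\lambda_k,\nu_k\}=\varphi(\lambda_k)$. If $f$ does not depend on $\lambda_k,\nu_k$, then
\begin{equation}
\{f,\nu_{ik}\}=\frac{\varphi(\lambda_i)}{\lambda_i-\lambda_k}\left(\frac{\partial f}{\partial\lambda_i}+\nu_{ik}\frac{\partial f}{\partial\nu_i}\right). \label{rule}
\end{equation}
For distinct $i,j,k$ this gives
\[
\{\nu_{ij},\nu_{ik}\}=\frac{\varphi(\lambda_i)(\lambda_k-\lambda_j)}{(\lambda_i-\lambda_j)(\lambda_i-\lambda_k)}\,\nu_{ijk},\qquad \nu_{ijk}=\frac{\nu_{ik}-\nu_{ij}}{\lambda_k-\lambda_j}.
\]
The second divided difference $\nu_{ijk}$ is symmetric in its three indices. With $z=\lambda_k$ we therefore get
\[
\{\nu_{ik},\nu_{ij}\}+\{\nu_{ij},\nu_{jk}\}+\{\nu_{ik},\nu_{jk}\}
=\nu_{ijk}\,\frac{\varphi(x)(z-y)^2+\varphi(y)(z-x)^2-\varphi(z)(x-y)^2}{(x-y)(z-x)(z-y)}.
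\]
The numerator has degree at most two in $z$, vanishes at $z=x$ and $z=y$, and its $z^2$-coefficient is $P$. So the right hand side equals $P\nu_{ijk}/(x-y)=P(\nu_{ik}-\nu_{jk})/(x-y)^2$. Functions $\nu_{ik}$ with disjoint pairs of indices commute, so summation over $k\neq i,j$ yields
\begin{equation}
\{\omega_i,\omega_j\}=\frac{P}{(x-y)^2}(\omega_j-\omega_i). \label{ww}
\end{equation}

Next, $\{T_i,\omega_j\}=-\{T_i,\nu_{ij}\}$, so by (\ref{rule})
\[
\{T_i,\omega_j\}=\frac{\varphi'(x)T_i+b'(x)\nu_i+g'(x)-(\nu_i-b(x))\nu_{ij}}{x-y}.
\]
Since $P=2\varphi(x)-(x-y)\varphi'(x)$, this can be written as
\[
\{T_i,\omega_j\}+\frac{P\,T_i}{(x-y)^2}=\frac{b'(x)\nu_i+g'(x)}{x-y}+\frac{\nu_i\nu_j-b(x)(\nu_i+\nu_j)-2g(x)}{(x-y)^2}.
\]
Subtract the same identity with $i$ and $j$ interchanged. The terms $\nu_i\nu_j$ cancel, and the right hand side becomes the sum of the last two terms of (\ref{key}). Adding (\ref{ww}) and $\{T_i,T_j\}=0$ gives (\ref{key}). $\square$

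\paragraph{Proof of Lemma~\ref{gen}.}
In Lemma~\ref{two} take
\[
b=x^{-\ell}d-\ell x^{a-1},\qquad g=x^{a-\ell}\Bigl(\sigma+\sum_{r=1}^n\eta_rx^{n-r}\Bigr),
\]
with constant parameters $\eta_r$. The relations (\ref{sep}) say that $\Phi_i=0$ at $\eta=h$. Differentiating them gives $\sum_r\lambda_i^{n-r}\nabla h_r=\lambda_i^\ell\nabla\Phi_i$, where we put $\eta=h$ after taking the gradient. Hence, for $x=\lambda_i$, $y=\lambda_j$ and $\eta=h$,
\begin{equation}
\sum_{r,s}x^{n-r}y^{n-s}\{h_r,h_s\}=(xy)^\ell\bigl((\partial_x-\partial_y)g[x,y]+(\nu_i\partial_x-\nu_j\partial_y)b[x,y]\bigr). \label{gf}
\end{equation}
This also holds for $i=j$, when both sides vanish by antisymmetry. The part $\ell x^{a-1}$ of $b$ is a polynomial of degree at most one and contributes nothing. So for $d=0$ only $g$ remains.

For every integer $N$, the divided difference of $x^{N+1}$ is $\sum_{u+v=N}\theta_{u+\ell,v+\ell}\,x^uy^v$. Apply $\partial_x-\partial_y$, and note that $(u+1)\theta_{u+1+\ell}=(u+1)\theta_{u+\ell}$. We obtain $\sum_{u+v=N-1}\theta_{u+\ell,v+\ell}(u-v)x^uy^v$. Thus a monomial $x^\alpha$ in $\sigma+\sum_j h_jx^{n-j}$ contributes to (\ref{gf}) its coefficient times
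\[
\sum_{u+v=\alpha+m-2}\theta_{u,v}(u-v)x^uy^v=\sum_{r,s}x^{n-r}y^{n-s}B_{rs}^{(\alpha)},
\]
by (\ref{pot}). The Vandermonde matrix is invertible, so
\[
\{h_r,h_s\}=\sum_{j=1}^nh_jB_{rs}^{(n-j)}+\sum_\alpha c_\alpha B_{rs}^{(\alpha)}.
\]

It remains to evaluate $B_{rs}^{(\alpha)}$ for trivial $\alpha$, when $m-2\leq u+v\leq n+m-3$. A nonzero term of (\ref{B}) has $u\neq v$, both on the same side of $\ell$; say $u>v$. If $v\geq\ell$, then $u\leq n+a-3\leq n-1$. If $u<\ell$, then $v\geq a-1$. This is impossible for $a=\ell=0$, and it gives $v\geq0$ for $a\geq1$. So both exponents are trivial, and (\ref{triv}) leaves only the term $u=n-r$, $v=n-s$:
\begin{equation}
B_{rs}^{(\alpha)}=\varepsilon_{rs}(s-r)\delta_{r*s,n-\alpha}. \label{tt}
\end{equation}
This proves (\ref{master}). $\square$

\paragraph{Proof of Theorem~\ref{main}.}
We have $-2\leq u+v\leq2n$ in (\ref{B}). Two distinct nontrivial exponents on the same side of $\ell$ have sum at least $2n+1$ or at most $-3$. So in each nonzero term at least one of $u,v$ is trivial.

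Add the terms with $u$ trivial to the terms with $v$ trivial, and subtract those counted twice. By (\ref{triv}),
\[
B_{rs}^{(\alpha)}=\theta_{n-r,\alpha+\chi_r}C_{rs}-\theta_{n-s,\alpha+\chi_s}C_{sr}-\varepsilon_{rs}(s-r)\delta_{r*s,n-\alpha}.
\]
The last term turns $h_{r*s}$ in (\ref{master}) into $h_{r*s}^{(\alpha)}$.

If $\alpha<0$, then $\alpha+\chi_r\leq m-3<\ell$. So the factor in front of $C_{rs}$ is $0$ for $r\in I_+$ and $-1$ for $r\in I_-$. If $\alpha\geq n$, then $\alpha+\chi_r\geq\ell$, so the factor is $1$ for $r\in I_+$ and $0$ for $r\in I_-$. The only exception is $m=0$, $\alpha=n$, $r=1$, where $\alpha+\chi_r=-1$ and the factor is $0$. This gives the table. $\square$

\setcounter{equation}{0}\renewcommand{\theequation}{B.\arabic{equation}}
\section*{Appendix B}

\paragraph{Proof of Theorem~\ref{mag}.}
Let $\beta=x^{-\ell}d$. By the geometric sum,
\begin{equation}
y^\ell\beta[x,y]=\sum_\gamma d_\gamma\Bigl(\sum_{v=\ell}^{\gamma-1}x^{\gamma-1-v}y^v-\sum_{v=\gamma}^{\ell-1}x^{\gamma-1-v}y^v\Bigr), \label{geo}
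\end{equation}
where empty sums are zero. Apply $\mu_ix^m\partial_x$. This kills the terms $v=\gamma-1$, and all other $v$ are trivial. Putting $v=n-s$ and using (\ref{pot}), we find
\[
(xy)^\ell\nu_i\partial_x\beta[x,y]=\sum_sy^{n-s}(\widetilde D_sd)(x)\,\mu_i=-\sum_{r,s}x^{n-r}y^{n-s}M_r[\widetilde D_sd].
\]
Antisymmetrize and insert this in (\ref{gf}). $\square$

\paragraph{Proof of Theorem~\ref{frob}.}
Write $\partial_r=\partial/\partial t_r$ and denote the function (\ref{zeta}) by $K_r$. Each $\Gamma_s(\operatorname{ad}\mathcal E)$ is an automorphism of $\mathfrak g$. So for $s\prec r$ we have $\partial_sK_r=\{K_s,K_r\}$ and $\partial_rK_s=0$, which is (\ref{fc}). Conversely, these equations and the value at $t=0$ determine $K_r$ from its predecessors. This proves (i).

Next we show that $\mathcal E_r\mapsto D_r$ and $\mathcal E_r\mapsto\widetilde D_r$ are representations of $\mathfrak g$. For any $w$, the operators
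\[
L_px^\alpha=(\alpha-m+w(p+1))x^{\alpha+p}
\]
satisfy $[L_p,L_q]=(q-p)L_{p+q}$. Also $\chi_r+\chi_s=\chi_{r*s}$. The operator $D_r$ is $\varepsilon_rL_{\chi_r}$ with $w=2$, followed by deletion of the exponents $<n$ if $r\in I_+$, or $\geq0$ if $r\in I_-$. The operator $\widetilde D_r$ is the same with $w=1$, the deleted exponents being $<m$, respectively $>m-2$.

Within one block a deleted term can never return, so the commutation relations survive the deletion. Operators from different blocks have zero product. Finally, the truncated $L_{\chi_j}$ vanishes when $j=r*s$ leaves its block, that is, for $j\leq0$ or $j>n$. Indeed, the only terms that escape deletion occur for $w=2$ and $(j,\alpha)=(0,2n-m+2)$ or $(n+1,-m)$, and their coefficients are zero.

It follows that $\Gamma_r(D)D_r\Gamma_r(D)^{-1}=\sum_j\zeta_{rj}D_j$. Hence $\partial_r\sigma=\sum_j\zeta_{rj}D_j\sigma$, and likewise $d$ satisfies (\ref{pde}). Now insert $H_r$ and (\ref{both}) in the left hand side of (\ref{fc}). The terms proportional to the $h_j$ cancel by (i), because the $\mathcal E_j$ are linearly independent. Up to a function of $t$ there remains
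\[
\sum_j\zeta_{rj}\Bigl(V_j\Bigl[\partial_s\sigma-\sum_k\zeta_{sk}D_k\sigma\Bigr]+M_j\Bigl[\partial_sd-\sum_k\zeta_{sk}\widetilde D_kd\Bigr]\Bigr)-(r\leftrightarrow s)=0.
\]

By the Jacobi identity the two-form with components $f_{rs}$ is closed. So it is removed by adding functions of $t$ to the $H_r$. Since $\zeta$ is invertible, (\ref{triv}) shows that this amounts to a choice of $c_0,\dots,c_{n-1}$. $\square$

\paragraph{Proof of Theorem~\ref{can}.}
The transformation shifts $\nu_k$ by $\beta(\lambda_k)$. With $y=\lambda_i$, the sum of the last two terms of (\ref{sep}) therefore changes by
\[
\frac{\ell\,d(y)}{y}-y^\ell\sum_{k\neq i}\beta[\lambda_k,y]
=d'(y)-y^\ell\sum_{k=1}^n\beta[\lambda_k,y]
=\tau(y)-\sum_r\mathcal Z_ry^{n-r}.
\]
The last step uses (\ref{geo}), whose terms $v=\gamma-1$ produce the sum in $\tau$. So $W_r$ changes by $-V_r[\tau]-\mathcal Z_r$, which by (\ref{triv}) is the stated expression. Together with
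\[
\tfrac12y^m\mu_i^2-d(y)\mu_i=\tfrac12y^m\bar\mu_i^2-\tfrac12y^{-m}d(y)^2,
\]
this proves (i).

The definitions give $\mathcal Z_j=\sum_i(J\widetilde D_jd)(\lambda_i)$. So by (i),
\[
H_r^B+\partial_rF-H_r^A=\sum_i\Bigl(J\bigl(\partial_rd-\sum_j\zeta_{rj}\widetilde D_jd\bigr)\Bigr)(\lambda_i).
\]
Differentiation in $\lambda_1$ shows that this vanishes only when (\ref{pde}) holds, which proves (ii).

For $r\in I_+$ we have $\widetilde D_rx^{n+1}=rx^{r+m-1}$ and $\widetilde D_r1=0$. For $r\in I_-$ we have $\widetilde D_rx^{n+1}=0$ and $\widetilde D_r1=(n+1-r)x^{\chi_r}$. So the representation $\widetilde D$ is faithful. Compatibility of (\ref{pde}) for all initial values is thus equivalent to (\ref{fc}), with $f_{rs}=0$, for the functions $\sum_j\zeta_{rj}\mathcal E_j$. Now (iii) follows from Theorem~\ref{frob}(i). $\square$

\end{document}
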